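\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\supp}{supp}
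\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Large Deviations for FPP with Unbounded Weights]{Large Deviation Principles for First Passage Percolation with Unbounded Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In first passage percolation on $\bZ^d$ with bounded weights, large deviations of the rescaled metric occur at the two speeds $n$ and $n^d$. Verges asked what happens for weights with tail $\exp(-\alpha t^r)$, $1\le r<d$, a range which includes the Eden model. We prove a large deviation principle (LDP) for the metric at speed $n^r$ throughout this range. We then show that for $r<d-1$ there is a further LDP, at speed $n^{r+1}$. It is produced by fast paths which are insulated from their surroundings by heavy edges, and its rate function vanishes exactly on the metrics generated by their short distances. For exponential weights in dimension $d\ge3$ the new speed is $n^2$, and we compute the rate of a single shortcut.
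\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}
We study first passage percolation (FPP) in the box $\Lambda_n=\{0,\dots,n\}^d$, $d\ge2$. The nearest neighbour edges carry i.i.d.\ weights $\tau_e$ with law $\nu$ on $[0,\infty)$. The passage time $T(v,w)$ is the least total weight of a path from $v$ to $w$ in $\Lambda_n$. With $X=[0,1]^d$, the rescaled metric is
\[
T_n(x,y):=T(\lfloor nx\rfloor,\lfloor ny\rfloor)/n,\qquad x,y\in X.
\]
Throughout the paper we assume that
\begin{equation}\label{e:tail}
\nu(\{0\})<p_c(\bZ^d),\qquad \lim_{t\to\infty}t^{-r}\log\nu([t,\infty))=-\alpha,
\end{equation}
for some $\alpha\in(0,\infty)$ and $1\le r<d$. We write $a\ge0$ for the minimum of the support of $\nu$. Exponential weights, which give the Eden model, have $r=1$ and $a=0$.

Three properties of the model enter our arguments. References and proofs are in Section \ref{s:prop}. The first concerns the time constant and the length of fast paths.

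\begin{property}\label{P1}
There is a norm $\mu\ge a|\cdot|_1$ with $\mu(\be_1)>a$ such that, writing $\mu(x,y)=\mu(x-y)$, we have $\bE\|T_n-\mu\|_\infty\to0$. There are also $c,C>0$ such that, with probability at least $1-Ce^{-cm}$, every self-avoiding path from a given vertex with at least $m$ edges has weight at least $cm$.
\end{property}

Let $\cK$ be the set of pseudometrics $D$ on $X$ with $a|x-y|_1\le D(x,y)\le\mu(x-y)$. It is compact in the uniform norm, and on it the uniform and $L^1$ topologies agree. Let $\cD$ consist of those $D\in\cK$ for which there is $L<\infty$ such that any $x,y\in X$ are joined by a curve of Euclidean length at most $L$ and $D$-length $D(x,y)$. The second property, due to Verges \cite{Vn}, gives the cost of making all distances short.

\begin{property}\label{P2}
For $D\in\cD$,
\[
J(D):=\lim_{\eps\downarrow0}\liminf_{n\to\infty}-\frac1n\log\bP(T_n\le D+\eps)
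=\lim_{\eps\downarrow0}\limsup_{n\to\infty}-\frac1n\log\bP(T_n\le D+\eps).
\]
If $D'\le D$ are distinct elements of $\cD$ and $J(D)<\infty$, then $J(D')>J(D)$.
\end{property}

We set $J=\infty$ off $\cD$. In \cite{Vn}, $J(D)$ is identified as the integral of the point-to-point rate function along a network of geodesics of $D$.

The third property says that, below volume order, only very heavy edges can make distances long. Put $b=b_n:=(\log n)^2$. For a function $\zeta\ge0$ on the edges of $\Lambda_n$, let
\[
G_\zeta(v):=\sum_e\zeta_e\,(1+\dist(v,e))^{1-d}.
\]

\begin{property}\label{P3}
For each $\eps>0$ there is $C_\eps$ such that the following holds with probability at least $1-\exp(-n^{d-o(1)})$. For all $\zeta\ge0$ and all $v,w\in\Lambda_n$, the passage time from $v$ to $w$ for the weights $(\tau\wedge b)+\zeta$ is at most
\begin{equation}\label{e:bulk}
\mu(v-w)+\eps n+C_\eps\big(G_\zeta(v)+G_\zeta(w)\big).
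\end{equation}
\end{property}

Recall that $T_n$ satisfies the large deviation principle (LDP) at speed $\sigma_n$ with rate function $I$ if, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_n\sigma_n^{-1}\log\bP(T_n\in A)\le\limsup_n\sigma_n^{-1}\log\bP(T_n\in A)\le-\inf_{\bar A}I.
\]
The rate function is good if its sublevel sets are compact. Verges proved the LDP for $T_n$ at speed $n$, in the uniform norm and with rate $J$, when all exponential moments are finite \cite[Theorem 1.10]{Vn}. He proved an LDP at speed $n^d$ for weights bounded away from $0$ and $\infty$ \cite{Vd}, and observed that for such weights there is no third speed. In \cite[Section 1.3]{Vn} he raised two questions about unbounded weights. One is the case $r=1$, where upper and lower deviations occur at the same speed and the conclusion of his theorem fails. The other is the range $1<r<d$, where he expected LDPs at three or more speeds, the known orders of decay being $n$, $n^r$ and $n^d$.

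Our first theorem settles the case $r=1$ and establishes the LDP at speed $n^r$. At this speed a vertex can be trapped by a few edges with weights of order $n$. A trap is invisible in $L^1$ and has no uniform limit. We therefore work in the space $\cU$ of upper semi-continuous functions from $\{(x,y)\in X^2:x\ne y\}$ to $[0,\infty]$ with the topology of hypo-convergence, and identify $T_n$ with its upper semi-continuous envelope. For $D\in\cK$ and $h:X\to[0,\infty)$ with $\sum_xh(x)^r<\infty$, define
\[
(D\oplus h)(x,y):=D(x,y)+h(x)+h(y).
\]
Since $D$ is continuous and $h$ vanishes off a countable set, $D\oplus h$ determines $D$ and $h$. If exactly $j$ coordinates of $x\in X$ lie in $\{0,1\}$, let
\[
\capa(x):=\inf\Big\{\sum_{\text{edges }\{v,w\}}|f(v)-f(w)|^r:\ f:\bZ_{\ge0}^j\times\bZ^{d-j}\to\bR\text{ finitely supported},\ \max f=1\Big\}.
\]
This is positive by the Sobolev inequality, as $r<d$. For $r=1$ it equals $2d-j$.

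An \emph{$\eta$-chain} is a finite sequence in $X$ whose steps have Euclidean length at most $\eta$. Let $\cL$ be the set of $D\in\cK$ such that, for all $\eta>0$ and $x,y\in X$,
\[
D(x,y)=\inf\Big\{\sum_iD(p_{i-1},p_i):(p_i)\text{ is an $\eta$-chain from $x$ to $y$}\Big\}.
\]
When $a>0$ these are the length metrics in $\cK$.

\begin{theorem}\label{t:traps}
Let $1\le r<d$. Then $T_n$ satisfies the LDP in $\cU$ at speed $n^r$, with the good rate function
\[
I(D\oplus h)=J_r(D)+\alpha\sum_{x\in X}\capa(x)\,h(x)^r,
\]
and $I=\infty$ on functions not of this form. Here $J_1=J$, while for $r>1$ the function $J_r$ is zero on $\cL$ and infinite elsewhere.
\end{theorem}

The capacity of an interior point was found by Cosco and Nakajima \cite{CN} to govern the upper tail of a single passage time, following earlier estimates in \cite{CGM}. Hypo-convergence was used for a metric level LDP by Agarwal \cite{Ag}, to accommodate single large weights in last passage percolation. When $r=1$ we also use the argument of \cite{DDV,Vn,Ag} which turns a one-sided estimate into a local lower bound by strict monotonicity of the rate.

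Our second theorem shows that the list $n,n^r,n^d$ is incomplete. A path of length of order $n$ can be surrounded by edges with weights of order $n$, at a cost of order $n^{r+1}$. If the path is fast, the result is a tunnel: it shortens the distance between its ends, but it cannot be entered cheaply along the way. The limiting metric is then no longer generated by its short distances.

\begin{theorem}\label{t:tunnels}
Let $d\ge3$ and $1\le r<d-1$. Then $T_n$ satisfies the LDP in $L^1(X^2)$ at speed $n^{r+1}$, with the good rate function $W$ given on $\cK$ by the deterministic variational formula \eqref{e:W} and equal to $\infty$ off $\cK$. Moreover, $W^{-1}(0)=\cL\ne\cK$, and $\{W<\infty\}$ is dense in $\cK$.
\end{theorem}

To our knowledge this speed has not been identified before for the random metric. The exponent $r+1$ and the threshold $r=d-1$ do occur on a microscopic scale, in Nakajima's study of the largest weight on a geodesic \cite{Na}. The main step in the proof is to convert a cheap system of tunnels at one scale into an equally cheap one at every larger scale. The idea of proving that a rate exists by dilating an environment is due to Basu, Ganguly and Sly \cite{BGS}, who worked at volume order. Here the tunnels must be lengthened while their cross-sections stay microscopic, and several of them may share walls.

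In $L^1$ we obtain the complete list of speeds below volume order.

\begin{corollary}\label{c:speeds}
Let $d\ge3$. In $L^1(X^2)$, $T_n$ satisfies the LDP at speed $n$ with rate $J$. If $\sigma_n\to\infty$ and $\sigma_n\le n^{d-\eps}$ for some $\eps>0$, then it satisfies the LDP at speed $\sigma_n$ with a rate function which is zero on
\[
\{\mu\}\ \text{ if }\sigma_n\ll n,\qquad\cL\ \text{ if }n\ll\sigma_n\ll n^{r+1},\qquad\cK\ \text{ if }n^{r+1}\ll\sigma_n,
\]
and infinite elsewhere.
\end{corollary}

The variational problem can be solved for a single tunnel. Let $D_0$ be obtained from $\mu$ by joining two adjacent corners of $X$ by a shortcut of length $a$:
\begin{equation}\label{e:D0}
D_0(x,y):=\min\{\mu(x-y),\ \mu(x)+a+\mu(y-\be_1),\ \mu(y)+a+\mu(x-\be_1)\}.
\end{equation}

\begin{corollary}\label{c:worm}
For exponential weights of mean one and $d\ge3$, we have $W(D_0)=(d-1)\mu(\be_1)/4$. Thus, as $n\to\infty$ and then $\eps\to0$,
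\[
\bP\big(\|T_n-D_0\|_{1}<\eps\big)=\exp\Big(-\Big(\frac{(d-1)\mu(\be_1)}4+o(1)\Big)n^2\Big).
\]
\end{corollary}

For $1<r<d-1$ there are therefore three non-trivial LDPs strictly below volume order. Face-to-face upper deviations have the fourth order $n^d$ \cite{CZ}. We do not prove a metric level LDP at speeds $n^{d-o(1)}$.

\subsection*{Organization of Paper}
Section \ref{s:pre} collects topological facts and separates the heavy edges from the rest of the environment. In Section \ref{s:rate} we define $W$ and find its zero set. Section \ref{s:finite} describes the limits of environments whose heavy edges have bounded cost. The change of scale is carried out in Section \ref{s:scale}. The upper and lower bounds of both theorems are proved in Sections \ref{s:upper} and \ref{s:lower}, and the corollaries in Section \ref{s:cor}. We return to Properties \ref{P1}--\ref{P3} in Section \ref{s:prop}.

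\section{Preliminaries}\label{s:pre}

\subsection*{Hypo-convergence}
The upper semi-continuous functions from a locally compact separable metric space to $[0,\infty]$ form a compact metrizable space under hypo-convergence \cite[Corollary 2.79]{At}. Here $f_n\to f$ means that $\limsup f_n(x_n)\le f(x)$ whenever $x_n\to x$, and that for each $x$ some sequence $x_n\to x$ has $f_n(x_n)\to f(x)$. For rescaled lattice functions it is enough to use rescaled lattice points $x_n$.

\subsection*{Local bounds}
Suppose that $T_n$ takes values in a metric space, and that there is a compact set $\cC$ with $\sigma_n^{-1}\log\bP(\dist(T_n,\cC)>\eps)\to-\infty$ for all $\eps>0$. By \cite[Theorem 4.1.11]{DZ} and a finite covering argument, the LDP holds with good rate function $I$ once we check the following at each point $E$.
\begin{itemize}
\item[(U)] If $\eps_n\to0$ and $\bP(\dist(T_n,E)<\eps_n)\ge e^{-\lambda\sigma_n}$ along a subsequence, then $I(E)\le\lambda$.
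\item[(L)] For each $\eps>0$, $\liminf_n\sigma_n^{-1}\log\bP(\dist(T_n,E)<\eps)\ge-I(E)$.
\end{itemize}

\subsection*{Chains}
Partition $X$ into $C\eta^{-d}$ cubes of side at most $\eta\le1$. Given an $\eta$-chain, jump from its first point to its last point in the same cube, take one step, and repeat. This \emph{pruning} gives a $C\eta$-chain with the same ends and at most $C\eta^{-d}$ steps. In particular $\cL$ is closed.

\subsection*{Heavy edges}
An edge is \emph{heavy} if $\tau_e>b$. Unless stated otherwise,
\[
\zeta_e:=\tau_e\mathbf 1\{\tau_e>b\},\qquad G:=G_\zeta,\qquad Z_n:=\sum_e\zeta_e^r.
\]
For $\alpha'<\alpha$, \eqref{e:tail} gives $\bE\exp(\alpha'\zeta_e^r)\le1+Ce^{-cb}$. Hence, for large $n$ and all $t$,
\begin{equation}\label{e:Z}
\bP(Z_n\ge t)\le2e^{-\alpha't}.
\end{equation}
Likewise $\bP(\zeta\equiv0)\to1$. For fixed $\eps>0$ and $t\to\infty$, \eqref{e:tail} also gives
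\begin{equation}\label{e:window}
\nu([t,(1+\eps)t])=\exp(-(\alpha+o(1))t^r).
\end{equation}
Let $\tau^\circ$ be obtained by replacing each heavy weight by an independent sample of $\nu$ conditioned on $[0,b]$, and let $T_n^\circ$ be its rescaled metric. Then $\tau^\circ\le\tau$, the fields $\tau^\circ$ and $\zeta$ are independent, and $\tau^\circ$ has the law of $\tau$ given $\zeta\equiv0$.

Let $R_n$ be the event that the conclusion of Property \ref{P3} holds for $\eps=1,1/2,\dots,1/k_n$. We let $k_n\to\infty$ so slowly that $\bP(R_n^c)\le\exp(-n^{d-o(1)})$, which is negligible at all our speeds. A vertex is \emph{good} if $G(v)\le n/\log n$, and \emph{bad} otherwise. The weak type Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{St}, applied to step functions, states that $\#\{G>t\}\le C(Z_n/t^r)^{d/(d-r)}$ for $1\le r<d$. Thus
\begin{equation}\label{e:bad}
\#\{\text{bad vertices}\}\le C\big(Z_n\,n^{-r}(\log n)^r\big)^{d/(d-r)}.
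\end{equation}

\begin{lemma}\label{l:compact}
Along a sequence of values of $n$, take environments in $R_n$ with $Z_n\le n^{d-\eps}$, where $\eps>0$ is fixed. Along a subsequence there is $D\in\cK$ such that $T_n\to D$ in $L^1$ and $T(v,w)/n-D(v/n,w/n)\to0$ uniformly over good $v,w$.
\end{lemma}
\begin{proof}
By H\"older's inequality, the average of $G$ over $\Lambda_n$ is at most $Cn^{1-d}\sum_e\zeta_e\le Cn^{1-\eps/r}$. So the proportion of good vertices tends to one. By \eqref{e:bulk}, $T(v,w)\le\mu(v-w)+o(n)$ uniformly over good $v,w$. The triangle inequality and the Arzel\`a--Ascoli argument give a uniform subsequential limit $D$ on the good vertices, and $D\in\cK$. Convergence in $L^1$ follows from the bound $T(v,w)\le C(n+G(v)+G(w))$.
\end{proof}

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the supremum norm on $\bR^F$ with $F$ finite, and $\cH^1$ for length measure. The difference of a function $V$ across an edge $e$, in either orientation, is $\nabla_eV$. The constants $c,C$ do not depend on the scale and may change from line to line.

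\section{The Rate Function for Tunnels}\label{s:rate}
We describe a vertex by its distances to finitely many reference points. For most vertices this vector is dictated by the limiting metric. Inside a tunnel it differs from the dictated value, and the difference can change across an edge only if that edge is heavy. The rate function is the least energy of this difference.

Fix $D\in\cK$ and a finite set $F\subset X$. Let $\mesh(F):=\max_{x\in X}\min_{z\in F}\mu(x-z)$ and $\Phi(x):=(D(x,z))_{z\in F}$. Then
\begin{equation}\label{e:Phi}
D(x,y)-2\mesh(F)\le\|\Phi(x)-\Phi(y)\|\le D(x,y),
\end{equation}
with equality on the right if $x\in F$.

\begin{definition}\label{d:layout}
Let $V:\Lambda_n\to\bR^F$ and put $U(v):=\Phi(v/n)+V(v)$. We call $V$ an \emph{$(F,\delta)$-layout} for $D$ at scale $n$ if each pair of distinct points $x,y\in F$ has a \emph{route}. This is a lattice path $v_0,\dots,v_\ell$ in $\Lambda_n$ with times $0=s_0\le\dots\le s_\ell$ such that:
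\begin{enumerate}[(i)]
\item $V(v_0)=V(v_\ell)=0$, $|v_0/n-x|\le\delta$ and $|v_\ell/n-y|\le\delta$;
\item $s_{i+1}-s_i\ge a/n$ for all $i$;
\item $\big|\,\|U(v_i)-U(v_j)\|-|s_i-s_j|\,\big|\le\delta$ for all $i,j$.
\end{enumerate}
The \emph{energy} of $V$ is $\cE(V):=n^{-1}\sum_e\|\nabla_eV\|^r$.

A family $(V_N)$ of layouts, one at every large scale $N$, is \emph{tame} if for some constant $C$ we have $\|V_N\|\le C$ and $\#\supp V_N\le CN$, the routes have at most $CN$ edges, and their endpoints are at distance at least $N/C$ from $\supp V_N$.
\end{definition}

Conditions (i) and (iii) imply
\begin{equation}\label{e:duration}
s_\ell\le D(x,y)+C\delta.
\end{equation}
If $r<d-1$, then $d/(d-r)<r+1<d$. In that case we fix $\theta\in(d/(d-r),r+1)$ and let $m_n(D,F,\delta)$ be the infimum of $\cE(V)$ over $(F,\delta)$-layouts at scale $n$ with $\#\supp V\le n^\theta$. The rate function is
\begin{equation}\label{e:W}
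W(D):=\alpha\,\sup_{F,\ \delta>0}\ \liminf_{n\to\infty}\ m_n(D,F,\delta).
\end{equation}
Theorem \ref{t:tunnels} shows that it does not depend on $\theta$. We start with two simple families of layouts.

\begin{lemma}\label{l:examples}
Let $F$ be finite and $\delta>0$.
\begin{enumerate}[(a)]
\item If $D\in\cL$, then $V_N\equiv0$ is a tame family of $(F,\delta)$-layouts.
\item If $d\ge3$, then every $D\in\cK$ has a tame family of $(F,\delta)$-layouts.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eta$ much smaller than $\delta$.

(a) Choose an $\eta$-chain from $x$ to $y$ with $\sum_iD(p_{i-1},p_i)\le D(x,y)+\eta$. Round its points to $\Lambda_N/N$ and join them by monotone lattice paths. On each of these, let the time increase linearly by the $D$-distance between its ends. Since $D\ge a|\cdot|_1$, (ii) holds. Between two chain points, the increment of $\Phi$ has norm at most the elapsed time, and its $x$-coordinate is at least the elapsed time minus $\eta+o(1)$. So (iii) holds with error $C\eta$.

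(b) For each pair $x,y$ choose a segment in $X$ with ends within $\eta$ of $x$ and $y$. As $d\ge3$, these can be taken disjoint. Approximate each by a monotone lattice path. Along it, let the time increase linearly to $D(x,y)+C\eta$, and let $U'$ move linearly from $\Phi(x)$ to $\Phi(y)$. Put $V=U'-\Phi(\cdot/N)$ at the vertices of the path where this has norm more than $\delta/4$, and $V=0$ everywhere else.
\end{proof}

The next lemma says that insulation has a positive cost per unit length.

\begin{lemma}\label{l:buried}
Let $r<d-1$ and $\rho\in(0,1)$, and let $n$ be large in terms of $\rho$. Suppose that $\#\supp V\le n^\theta$, and that $\|V\|\ge t$ on a lattice path of $\ell^\infty$-diameter at least $\rho n$. Then the sum of $\|\nabla_eV\|^r$ over the edges within $\ell^\infty$-distance $\rho n$ of the path is at least $ct^r\rho n$, where $c=c(d,r)>0$.
\end{lemma}
\begin{proof}
The path meets at least $\rho n$ parallel coordinate hyperplanes. In each, choose a vertex $v$ of the path and a $(d-1)$-dimensional cube $Q\subset\Lambda_n$ of side $\lfloor\rho n\rfloor$ containing $v$. Since $\theta<d$, for all but $o(n)$ of the hyperplanes $V$ vanishes on half of $Q$. Join $v$ to a uniformly chosen zero of $V$ in $Q$ by a lattice path following a straight segment. This path uses an edge $e$ with probability at most $C(1+\dist(v,e))^{2-d}$. Hence
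\[
t\le C\sum_{e\subset Q}\|\nabla_eV\|(1+\dist(v,e))^{2-d}\le C\Big(\sum_{e\subset Q}\|\nabla_eV\|^r\Big)^{1/r}.
\]
The last step is immediate for $r=1$. For $r>1$ it is H\"older's inequality, since $(d-2)r/(r-1)>d-1$. Summing over the hyperplanes proves the lemma.
\end{proof}

\begin{proposition}\label{p:zero}
Let $r<d-1$ and $D\in\cK$. Then $W(D)=0$ if and only if $D\in\cL$.
\end{proposition}
\begin{proof}
If $D\in\cL$, use Lemma \ref{l:examples}(a). Conversely, let $W(D)=0$. Fix $x\ne y$ and $\eta\in(0,1)$, and take $F\ni x,y$ and $\delta\le\eta$. There are $(F,\delta)$-layouts with support of size at most $n^\theta$ and arbitrarily small energy, at arbitrarily large scales $n$. By Lemma \ref{l:buried} we can choose one in which no subpath of the route from $x$ to $y$ on which $\|V\|\ge\delta$ has $\ell^\infty$-diameter $\eta n$ or more.

The vertices of this route with $\|V\|<\delta$ then form a $C\eta$-chain after rescaling. Prune it and add the points $x,y$. By Definition \ref{d:layout}(iii), \eqref{e:Phi} and \eqref{e:duration}, the sum of $D$ over the steps is at most
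\[
D(x,y)+C\eta^{-d}(\delta+\mesh(F)).
\]
For fixed $\eta$ the error can be made arbitrarily small, so $D\in\cL$.
\end{proof}

\section{Finite Rate Metrics}\label{s:finite}
We now identify the limits of environments in which $Z_n$ has order $n^r$ or $n^{r+1}$. Both statements are deterministic, and $n$ runs along an arbitrary sequence. Let $C_1:=1+\max_{X^2}\mu$.

\begin{proposition}\label{p:traps}
Take environments in $R_n$ with $Z_n\le\lambda n^r$. Along a subsequence, the conclusion of Lemma \ref{l:compact} holds and $T_n\to D\oplus h$ in $\cU$, where
\[
D\in\cL\qquad\text{and}\qquad\sum_x\capa(x)h(x)^r\le\lambda.
\]
If in addition every self-avoiding path of weight at most $C_1n$ has at most $Ln$ edges, for a fixed $L$, then $D\in\cD$.
\end{proposition}
\begin{proof}
Let $D$ be given by Lemma \ref{l:compact}. By \eqref{e:bad} there are at most $\beta_n:=(\log n)^C$ bad vertices. Let $h_n(v)$ be $1/n$ times the passage time from $v$ to the set of good vertices. The first good vertex on any path from $v$ is within distance $\beta_n$ of $v$. Cutting a path at its first and last good vertices, and using the triangle inequality for the converse, we get
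\[
T(v,w)/n=D(v/n,w/n)+h_n(v)+h_n(w)+o(1)
\]
uniformly over $|v-w|>\beta_n$. Pass to a subsequence along which $h_n$, rescaled to $X$, hypo-converges to some $h$. Then $T_n$ hypo-converges off the diagonal to $D(x,y)+h(x)+h(y)$.

Let $x_1,\dots,x_k$ be distinct points, and choose vertices $v_i$ with $v_i/n\to x_i$ and $h_n(v_i)\to h(x_i)$. Let $f_i$ equal $h_n$ on the component of bad vertices containing $v_i$, and zero elsewhere. These components are far apart and have diameter at most $\beta_n$, so $f_i$ can be viewed as a function on the graph defining $\capa(x_i)$. We have $|\nabla_ef_i|\le(\zeta_e+b)/n$, and at most $2d\beta_n$ edges contribute. By Minkowski's inequality,
\[
\sum_i\capa(x_i)h_n(v_i)^r\le\sum_i\sum_e|\nabla_ef_i|^r\le\lambda+o(1).
\]
This proves the bound on $h$.

Next take a self-avoiding geodesic between good vertices near $nx$ and $ny$. Consecutive good vertices on it are at most $\beta_n+1$ steps apart, so for large $n$ they form an $\eta$-chain after rescaling. After pruning, the sum of $D$ over the steps is at most $D(x,y)+o(1)$. Hence $D\in\cL$. Under the additional hypothesis the rescaled geodesics have a subsequential limit of length at most $L$. The sum of $D$ over any partition of this curve is at most $D(x,y)$, as one sees by approximating the partition points by good vertices of the geodesics. Hence $D\in\cD$.
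\end{proof}

\begin{proposition}\label{p:layout}
Let $r<d-1$. Take environments in $R_n$ with $Z_n\le\lambda n^{r+1}$ and $T_n\to D$ in $L^1$. Then $D\in\cK$ and $W(D)\le\alpha\lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:compact}, $D\in\cK$ and the convergence is uniform on good vertices. Fix $F$ and $\delta$. For each $z\in F$ choose a good vertex $z_n$ with $z_n/n\to z$, and put
\[
U^0(v):=\big(T(v,z_n)/n\big)_{z\in F}.
\]
Obtain $V$ from $U^0-\Phi(\cdot/n)$ by applying $t\mapsto\operatorname{sign}(t)(|t|-\delta/2)_+$ to each coordinate. Then $\|U-U^0\|\le\delta/2$. For large $n$, $V$ vanishes on the good vertices, so $\#\supp V\le n^\theta$ by \eqref{e:bad}.

As the route for $x,y$ take a geodesic from $x_n$ to $y_n$, with $s_i=T(x_n,v_i)/n$. We have $\|U^0(v_i)-U^0(v_j)\|\le|s_i-s_j|$, with equality in the $x$-coordinate. So $V$ is an $(F,\delta)$-layout. Finally, $\|\nabla_eV\|\le(\zeta_e+b+C)/n$, and at most $2dn^\theta$ edges contribute. Hence
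\[
\cE(V)^{1/r}\le\lambda^{1/r}+Cb\,n^{(\theta-r-1)/r}=\lambda^{1/r}+o(1).\qedhere
\]
\end{proof}

\section{Change of Scale}\label{s:scale}
In this section $d\ge3$ and $r<d-1$. Formula \eqref{e:W} provides cheap layouts only along a subsequence of scales. To obtain them at all scales we cut the tunnels into short pieces and repeat each piece many times. Successive copies are joined by the following device, which we call a \emph{switch}.

\begin{lemma}\label{l:switch}
Let $Q\subset\bZ^{d-1}$ be a cube of side $R\ge k$, and let $H=4dkR$. Let $A^-\subset Q\times\{0\}$ and $A^+\subset Q\times\{H\}$ have at most $k$ vertices each. There are disjoint connected sets $S_t\subset Q\times\{0,\dots,H\}$, $t\in A^-\cup A^+$, of total size at most $Ck^2R$, such that $S_t$ meets the top and bottom faces exactly in $t$, and $S_t$ is adjacent to $S_{t'}$ for all $t\in A^-$, $t'\in A^+$.
\end{lemma}
\begin{proof}
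Let $Q=\{0,\dots,R\}^{d-1}$ and regard $A^-$ as a set of indistinguishable tokens in $Q$. A move slides one token to a vacant neighbour. By shifting tokens along a shortest path, we can empty any occupied site and fill any vacant one in at most $dR$ moves, with no other net change. So at most $dkR$ moves bring the tokens to the sites $(i,1,0,\dots,0)$, $1\le i\le\#A^-$. Perform one move on each level, going up from level $1$. The tokens trace disjoint paths.

Going down from the top, bring $A^+$ to the sites $(1,j,0,\dots,0)$ in the same way. Continue all paths vertically until the two families reach consecutive levels. On the lower level extend token $i$ over $\{i\}\times\{1,\dots,k\}$, and on the upper level extend token $j$ over $\{1,\dots,k\}\times\{j\}$, in the first two coordinates. These two sets are adjacent above $(i,j)$.
\end{proof}

\begin{proposition}\label{p:scale}
If $\liminf_nm_n(D,F,\delta)<\lambda$, then $D$ has a tame family $(V_N)$ of $(F,11\delta)$-layouts with $\limsup_N\cE(V_N)\le\lambda$.
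\end{proposition}
\begin{proof}
Take $(F,\delta)$-layouts $V_n'$ along a sequence of scales, with $\#\supp V_n'\le n^\theta$ and $\cE(V'_n)\le\lambda'<\lambda$. By \eqref{e:duration} they are uniformly bounded on their routes. Truncating the coordinates, we may assume that they are uniformly bounded everywhere. All functions constructed below will be bounded by a fixed constant, so changing one of them at a vertex changes $\sum_e\|\nabla_eV\|^r$ by at most $C$.

\smallskip
\noindent\emph{Step 1: legs.}
Cut each route into \emph{legs} according to the value of $\lfloor s_i/\delta\rfloor$. Passing to a subsequence, we may assume that each route has a fixed number of legs, $k$ in total, and that for each leg $j$:
\begin{itemize}
\item the value of $U$ at its first vertex converges to some $c_j\in\bR^F$;
\item its first and last times converge to $s_j^-\le s_j^+\le s_j^-+\delta$;
\item its rescaled endpoints converge to $p_j,q_j$, and the rescaled leg converges in Hausdorff distance to a compact connected set $K_j$.
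\end{itemize}
We also assume that the measures which give mass $n^{-1}\|\nabla_eV'_n\|^r$ to the rescaled midpoint of each edge $e$ converge weakly to a finite measure $\mathfrak m$. Consecutive legs of a route satisfy $q_j=p_{j+1}$. By Definition \ref{d:layout}(iii),
\begin{equation}\label{e:colour}
\|U-c_j\|\le2\delta+o(1)\ \text{ on leg }j,\qquad\big|\,\|c_i-c_j\|-|s_i^--s_j^-|\,\big|\le\delta,
\end{equation}
the latter for legs $i,j$ of the same route. Put $O_j:=\{x\in X:\|\Phi(x)-c_j\|<4\delta\}$. In this region leg $j$ will need no insulation.

\smallskip
\noindent\emph{Step 2: limiting curves.}
We claim that $p_j$ is joined to $q_j$ by a curve $\gamma_j$ made of finitely many polygonal paths in $O_j$ and finitely many simple rectifiable arcs in $K_j$. The arcs are disjoint apart from their ends, and $K_j$ has finite length near each of their interior points. If $a>0$, no polygonal paths are used.

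Recall that a compact connected metric space of finite length is connected by simple rectifiable arcs \cite[Section 4.4]{AT}. If $a>0$, a leg has at most $\delta n/a$ edges, so $K_j$ has finite length and the claim follows.

Let $a=0$, and suppose that $K_j$ is not a point. Let $z\in K_j$ satisfy $\|\Phi(z)-c_j\|\ge3\delta$, and let $\rho$ be small. By \eqref{e:colour}, for large $n$ the leg has a subpath of $\ell^\infty$-diameter at least $\rho n$, within $C\rho n$ of $nz$, on which $\|V'_n\|\ge\delta/2$. Lemma \ref{l:buried} gives $\mathfrak m(B(z,C\rho))\ge c\delta^r\rho$. By the $5r$-covering lemma, the set of such $z$ has finite length. Cover the compact set $K_j\cap\{\|\Phi-c_j\|\le3\delta\}$ by the interiors of finitely many closed balls of $X$, centred on it and contained in $O_j$. Let $P$ be their union. Collapsing each component of $P$ in $K_j\cup P$ to a point gives a compact connected metric space of finite length. Take a simple arc in it from $p_j$ to $q_j$, and fill in its passages through the components of $P$ by polygonal paths. This proves the claim.

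Let $\Gamma_j$ be the union of the arcs of $\gamma_j$, and let $\Gamma=\bigcup_j\Gamma_j$. For $\cH^1$-almost every $z\in\Gamma$ there is a unit vector $\xi$, parallel to every facet of $X$ containing $z$, with the following properties for each $j$ such that $z\in\Gamma_j$:
\begin{enumerate}[(a)]
\item $z\ne p_j$, $z$ is interior to an arc of $\gamma_j$, and the arc length parametrization has derivative $\pm\xi$ at $z$;
\item $\cH^1(K_j\cap B(z,\rho))=2\rho+o(\rho)$ as $\rho\to0$;
\item $K_j\cap B(z,2\rho)$ lies within $o(\rho)$ of the line $z+\bR\xi$.
\end{enumerate}
Here (a), (b) and the statement about facets follow from the density theorems for rectifiable sets and the almost everywhere agreement of tangents on intersections \cite{Ma}. For (c), the arc through $z$ accounts for all but $o(\rho)$ of the length of $K_j\cap B(z,3\rho)$. Since $K_j$ is connected, a point at distance $c\rho$ from the line would add length of order $\rho$.

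From now on constants may depend on $k$ and $\cH^1(\Gamma)$. Choose a small $\eps$, a large integer $M$, and then $\kappa>0$, so that
\[
\eps':=\eps+M^{-1}+\kappa M
\]
is as small as we like. Constants $C$ in error terms will not depend on these choices.

\smallskip
\noindent\emph{Step 3: cells.}
By Vitali's covering theorem, choose finitely many disjoint closed balls $B(z,\rho)$, centred at points as above, which cover all of $\Gamma$ except for length $\eps$. We take them so small that the errors $o(\rho)$ in (a)--(c) are at most $\kappa\rho$, and $\Phi$ varies by at most $\delta$ on each. We also require that a ball meets a facet of $X$, or a set $\Gamma_j$, only if its centre lies there. If $z\in\Gamma_j$ we say that leg $j$ \emph{uses} the ball, and we require that the ball avoid $p_j$ and the ends of the arcs of $\gamma_j$. The radii have sum at most $\cH^1(\Gamma)$.

Consider one ball. Call \emph{vertical} a coordinate direction in which $\xi$ has a component of largest modulus. Divide the diameter $z+[-\rho,\rho]\xi$ into $M$ equal segments and discard the two extreme ones. Each remaining segment spans a horizontal slab. A rescaled leg \emph{crosses} a slab if it has a subpath inside the ball which joins the two faces of the slab.

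For large $n$, a leg using the ball starts outside it, and comes within $2\kappa\rho$ of every point of the diameter. While in the ball it stays within $2\kappa\rho$ of the line, so it can enter only near the ends of the diameter. If it failed to cross two non-adjacent slabs, it could not reach the middle of a slab between them. So it fails to cross at most two. We \emph{retain} the slabs crossed by all legs using the ball. There are at least $M-2k-2$ of these.

From each retained slab remove layers of thickness $\kappa\rho+O(1/n)$ at the top and bottom, so that the \emph{reduced} slab is bounded by rescaled lattice hyperplanes. For each leg using the ball, fix a crossing which stays in the reduced slab. Let $\chi$ be a $C/(\kappa\rho)$-Lipschitz function with values in $[0,1]$, equal to one on the points of the reduced slab within $2\kappa\rho$ of the line. We take it supported in the interior of the original slab and within $3\kappa\rho$ of the line. The function $\chi(\cdot/n)V_n'$, with the chosen crossings, is a \emph{cell}. The cutoffs of different cells have disjoint supports. By Minkowski's inequality the total energy of all cells is at most
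\[
\big((\lambda')^{1/r}+O(n^{(\theta-r-1)/r})\big)^r.
\]
We now fix one large $n$ for which this is at most $\lambda'+\eps$ and all errors $o(1)$ from Step 1 are at most $\min(\eps,\delta)$. From here on only $N$ tends to infinity.

\smallskip
\noindent\emph{Step 4: trunks.}
Consider one cell, in lattice units. The ends of its crossings lie within $C\kappa\rho n$ of the two points where the line meets the faces of the reduced slab. Let $\beta\in\bZ^d$ be the difference of these points, top minus bottom, with its horizontal coordinates rounded. Let $R=\lceil C'\kappa\rho n\rceil$ for a large constant $C'$. We may assume that $R\ge k$. Let $H$ be as in Lemma \ref{l:switch}.

In $\Lambda_N$, place successive translates of the cell, each shifted from the last by $\beta$ plus $H$ vertical steps. Start at the same macroscopic point as the original cell, and stop when the macroscopic height of the reduced slab is filled. This uses at most $N/n$ copies, with disjoint supports. If $z$ lies on some facets of $X$, we keep the lattice distance of each copy from these facets equal to that of the cell. This is possible because $\xi$ and the vertical direction are parallel to them.

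Between two consecutive reduced slabs put a switch of side $R$ inside $\Lambda_N$, whose terminals are the upper ends of the crossings below and the lower ends of the crossings above. On $S_t$, redefine the function to equal its value at $t$. We call the result a \emph{trunk}. As $N\to\infty$, the rescaled trunk converges to a segment in the ball and in the reduced slab. Its ends are within $C\kappa\rho$ of the ends of the corresponding segment of the diameter. These limiting segments are pairwise disjoint.

Each leg $j$ using the ball now has a lattice path running the length of the trunk: it follows its crossing in each copy, and passes from $S_t$ to $S_{t'}$ in each switch. On this path the new function $V_N$ takes only values which $V'_n$ took on leg $j$ inside the ball. By \eqref{e:colour}, the new function $U=\Phi(\cdot/N)+V_N$ satisfies
\begin{equation}\label{e:newcolour}
\|U-c_j\|\le4\delta
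\end{equation}
on the path. The switches in all trunks contain at most $C(N/n)\sum_{\text{balls}}M\kappa\rho n\le C\eps'N$ vertices of the sets $S_t$. So the trunks have total energy at most $\lambda'+C\eps'$ at scale $N$.

\smallskip
\noindent\emph{Step 5: links.}
In each ball used by leg $j$, replace the subarc of $\gamma_j$ of length $2\rho$ centred at $z$ by the limiting segments of the trunks, in order, joined by straight segments. Apart from the trunks and the polygonal paths in $O_j$, the new curve has length at most $C\eps'$. Replace its remaining arcs by inscribed polygons. The polygonal pieces outside the trunks are the \emph{links} of leg $j$. We give a leg a short link if its curve is a point.

Since $d\ge3$, an arbitrarily small perturbation makes the links simple and mutually disjoint, and keeps them in the interior of $X$ and off the trunks. The only exceptions are the prescribed meetings at the ends of trunks, and at the common endpoint of consecutive legs of a route. To separate the links at the end of a trunk, attach there a switch of side $\lfloor\eta N\rfloor$. Its inner terminals are the ends of the crossings. Its outer terminals are at distinct macroscopic positions, one for each leg using the trunk. For each leg, let $V_N$ on its inner and outer sets $S_t$ equal the value at the end of its crossing. Within distance $C\eta$ of the end of the trunk, divert the links disjointly around this switch to their outer terminals. For small $\eta$, all these changes add at most $\eps N$ vertices, and the polygonal paths in $O_j$ stay in $O_j$.

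For large $N$, approximate the links by disjoint self-avoiding lattice paths, treating links which meet between consecutive legs as one path. At a vertex $v$ on a link of leg $j$, other than a terminal, put
\[
V_N(v):=\begin{cases}0&\text{if }v/N\in O_j,\\c_j-\Phi(v/N)&\text{otherwise.}\end{cases}
\]
Put $V_N=0$ wherever it has not been defined. Now \eqref{e:newcolour} holds on the whole of each new leg. At most $C\eps'N$ vertices of links have $V_N\ne0$. Hence $\limsup_N\cE(V_N)\le\lambda'+C\eps'$, which is less than $\lambda$ for small $\eps'$.

\smallskip
\noindent\emph{Step 6: the new routes.}
Concatenate the new legs of each route. Since $V_n'$ vanished at the ends of the route, \eqref{e:colour} shows that their limits lie in the sets $O_j$ of the first and last leg respectively. So the new ends satisfy Definition \ref{d:layout}(i) with error $2\delta$, and they are at distance of order $N$ from $\supp V_N$. The other conditions for tameness hold by construction.

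It remains to assign times. The crossings fixed for leg $j$ are disjoint subpaths of the original leg. So, if the new leg has $\ell_j$ vertices,
\[
a\ell_j/N\le s_j^+-s_j^-+C\eps'\le s_j^+-s_j^-+\delta/k
\]
for small $\eps'$. This is trivial for $a=0$, and for $a>0$ it uses the absence of polygonal paths in Step 2. If $u$ legs precede leg $j$ on its route, give its $i$-th vertex the time $s_j^-+u\delta/k+a(i-1)/N$. Then (ii) holds, and the times on leg $j$ lie in $[s_j^-,s_j^-+2\delta]$. By \eqref{e:newcolour} and the second part of \eqref{e:colour}, (iii) holds with error $8\delta+\delta+2\delta$.
\end{proof}

\section{Proof of Upper Bounds}\label{s:upper}

\subsection*{Upper bound in Theorem \ref{t:tunnels}}
By \eqref{e:Z} and Lemma \ref{l:compact}, the probability that $T_n$ is at $L^1$-distance more than $\eps$ from $\cK$ is superexponentially small at speed $n^{r+1}$. Suppose that the hypothesis of (U) holds at $D$, and let $\lambda'>\lambda/\alpha$. By \eqref{e:Z}, for large $n$ in the subsequence the event in (U) contains an environment in $R_n$ with $Z_n\le\lambda'n^{r+1}$. Proposition \ref{p:layout} gives $W(D)\le\alpha\lambda'$, and (U) follows.

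\subsection*{Upper bound in Theorem \ref{t:traps}}
The space $\cU$ is compact. For $r>1$, (U) follows exactly as above, with Proposition \ref{p:traps} in place of Proposition \ref{p:layout}.

Let $r=1$. Given $\lambda$, let $Q_n$ be the event that $R_n$ holds, $Z_n\le Ln$, and every self-avoiding path of weight at most $C_1n$ has at most $Ln$ edges. By \eqref{e:Z} and Property \ref{P1}, we can choose $L$ so that, for large $n$,
\begin{equation}\label{e:Q}
\bP(Q_n^c)\le e^{-(\lambda+1)n}.
\end{equation}
Let $A_n$ be the event in (U). Proposition \ref{p:traps}, applied to environments in $A_n\cap Q_n$, shows that $E=D\oplus h$ with $D\in\cD$. Since $E$ determines $D$ and $h$, every sequence of such environments leads to this same pair. Put $S=\sum_x\capa(x)h(x)$. It follows that, for each $\eps>0$ and large $n$,
\[
A_n\cap Q_n\subset\{Z_n\ge(S-\eps)n\}\cap\{T_n^\circ\le D+\eps\}.
\]
For the second event, note that $\tau^\circ\le\tau\wedge b$ and that every vertex is within $(\log n)^C$ steps of a good one. The two events on the right are independent, and $\bP(T^\circ_n\le D+\eps)\le2\bP(T_n\le D+\eps)$ for large $n$. Now \eqref{e:Z} and Property \ref{P2} give $\lambda\ge\alpha S+J(D)$.

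\section{Proof of Lower Bounds}\label{s:lower}
To realize a layout we first raise the weights where $V$ changes, and then speed up the routes. Inserting fast paths to attain a target metric is the highway method of \cite{Vd,Vn}. In the version below a route is accelerated only when it falls behind its times. This keeps the errors additive, and requires no bound on the length of the route.

\begin{lemma}\label{l:plant}
Let $(v_i,s_i)_{i\le\ell}$ be a route of an $(F,\delta)$-layout at scale $N$, and let $\gamma N>a$. Suppose that some weights on $\Lambda_N$ have passage times satisfying
\begin{equation}\label{e:calib}
T(v,w)/N\ge\|U(v)-U(w)\|-\eta\qquad\text{for all }v,w.
\end{equation}
One can lower some weights on the route to values in $\{a,\gamma N,2\gamma N,\dots\}$ so that the new passage times satisfy $T'(v_0,v_\ell)\le Ns_\ell$, and satisfy \eqref{e:calib} with $3\eta+2\delta+\gamma$ in place of $\eta$.
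\end{lemma}
\begin{proof}
Let $g(v)$ be $1/N$ times the passage time from $v_0$ to $v$ for the current weights. We go through $i=1,\dots,\ell$, ensuring that $g(v_i)\le s_i$. If this already holds, do nothing. Otherwise give the edge $\{v_{i-1},v_i\}$ the largest permitted value not exceeding $N(s_i-g(v_{i-1}))$. Such a value exists by Definition \ref{d:layout}(ii), and it is smaller than the current weight. After the change, $s_i-\gamma\le g(v_i)\le s_i$. A later change, at step $j$, can decrease values of $g$ only to numbers at least $s_j-\gamma$. So these two inequalities persist.

Consider the final weights and a geodesic from $v_0$ to some $v_i$. If its last changed edge is the one changed at step $m$, then it leaves that edge from $v_j$, $j\in\{m-1,m\}$, at a time at least $s_m-\gamma\ge s_j-\gamma$. If it has no changed edge, put $j=0$. The rest of the geodesic has rescaled weight at least $\|U(v_i)-U(v_j)\|-\eta\ge s_i-s_j-\delta-\eta$. Hence
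\[
s_i-(\gamma+\delta+\eta)\le g(v_i)\le s_i\qquad\text{for all }i.
\]
Therefore
\[
T'(v_i,v_j)/N\ge|g(v_i)-g(v_j)|\ge\|U(v_i)-U(v_j)\|-(\gamma+2\delta+\eta).
\]
Finally, cut an arbitrary path at its first and last visits to the route, and apply \eqref{e:calib} to the two outer parts.
\end{proof}

\begin{proposition}\label{p:realize}
Let $(V_N)$ be a tame family of $(F,\delta)$-layouts for $D\in\cK$. Put $\Delta=4\mesh(F)+C_F\delta$, where $C_F$ is a suitable constant depending only on $\#F$, $d$ and $\mu$.
\begin{enumerate}[(a)]
\item If $d\ge3$, then
\[
\liminf_NN^{-r-1}\log\bP(\|T_N-D\|_1\le\Delta)\ge-\alpha\limsup_N\cE(V_N).
\]
\item If $V_N\equiv0$, then $\bP(\|T_N-D\|_\infty\le\Delta,\ \zeta\equiv0)\ge e^{-CN}$ for large $N$, in every dimension $d\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\gamma\in(0,\delta)$. Let $A_N$ be the event that $R_N$ holds, no edge is heavy, and $\|T_N-\mu\|_\infty\le\gamma$. Its probability tends to one. We modify each environment in $A_N$ as follows.

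Call $e$ a \emph{wall} if $\nabla_eV_N\ne0$. Give each wall the least multiple of $\gamma N$ which is at least $b+N\|\nabla_eV_N\|$. Every edge now has weight at least $\tau_e+N\|\nabla_eV_N\|$. Since $\|\Phi(x)-\Phi(y)\|\le\mu(x-y)$, \eqref{e:calib} holds with $\eta=\gamma$. Apply Lemma \ref{l:plant} to the routes one after another. The final passage times $T'$ satisfy \eqref{e:calib} with $\eta\le C_F\delta$. By \eqref{e:Phi},
\[
T'(v,w)/N\ge D(v/N,w/N)-2\mesh(F)-C_F\delta\qquad\text{for }v,w\notin\supp V_N.
\]

The final weights are at most $\tau+\zeta'$, where $\zeta'\le CN$ is supported on the $O(N)$ walls. In case (a), the average of $G_{\zeta'}$ and its values at the ends of the routes are $O(N^{3-d})=o(N)$. In case (b), $\zeta'=0$. Given $v,w$, choose $\mu$-nearest points $x,y\in F$ to $v/N,w/N$. Travel from $v$ to the start of the route for $x,y$, then to its end, and then to $w$; if $x=y$, travel directly. By \eqref{e:bulk} and \eqref{e:duration},
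\[
T'(v,w)/N\le D(v/N,w/N)+4\mesh(F)+C\delta+C_\delta\big(G_{\zeta'}(v)+G_{\zeta'}(w)\big)/N.
\]
So the modified environment has the required metric. This remains true, with a larger $C_F$, if each assigned value $a$ is replaced by any number in $[a,a+\eps]$, and each assigned value $t\ge\gamma N$ by any number in $[t,(1+\eps)t]$. Here $\eps>0$ is small but independent of $N$, since only $O(N)$ edges were changed.

The changed edges lie in a deterministic set of $O(N)$ edges, and each receives one of boundedly many values. Hence one particular assignment is produced by a subset of $A_N$ of probability at least $e^{-CN}$. Resample the edges of this assignment independently, which preserves the law of the environment, and ask that the new weights fall in the intervals above. An edge assigned a value $t\ge\gamma N$ is a wall, and $t\le N(\|\nabla_eV_N\|+2\gamma)$. By \eqref{e:window}, the probability of the required event is at least
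\[
\exp\Big(-CN-(\alpha+o(1))N^r\sum_{\text{walls }e}(\|\nabla_eV_N\|+2\gamma)^r\Big).
\]
The sum is at most $N(\cE(V_N)+C'\gamma)$, with $C'$ independent of $\gamma$. Letting $\gamma\to0$ proves (a). In case (b) there are no walls and no heavy edges.
\end{proof}

\subsection*{Lower bound in Theorem \ref{t:tunnels}}
Let $W(D)<\alpha\lambda$ and $\eps>0$. Choose $F$, and then $\delta$, so that $4\mesh(F)+11C_F\delta<\eps$. By \eqref{e:W} and Proposition \ref{p:scale}, there is a tame family of $(F,11\delta)$-layouts with $\limsup\cE(V_N)\le\lambda$. Proposition \ref{p:realize}(a) gives (L), and the LDP follows.

The zero set of $W$ was found in Proposition \ref{p:zero}. The metric $D_0$ of \eqref{e:D0} belongs to $\cK$ and agrees with $\mu$ at short distances, but $D_0(0,\be_1)=a<\mu(\be_1)$. So $\cL\ne\cK$. Tame families have bounded energy, so Lemma \ref{l:examples}(b) and Proposition \ref{p:realize}(a) give
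\begin{equation}\label{e:all}
\bP(\|T_n-D\|_1\le\eps)\ge\exp(-C_{D,\eps}\,n^{r+1})\qquad\text{for all }D\in\cK,\ \eps>0\text{ and large }n.
\end{equation}
By the upper bound, each such ball contains a metric of finite rate. This completes the proof of Theorem \ref{t:tunnels}.

\subsection*{Lower bound in Theorem \ref{t:traps}}
We first show that, for $D\in\cK$ and $\eta>0$,
\begin{equation}\label{e:light}
\liminf_nn^{-r}\log\bP(\|T_n^\circ-D\|_\infty<\eta)\ge-J_r(D).
\end{equation}
For $r>1$ this follows from Lemma \ref{l:examples}(a) and Proposition \ref{p:realize}(b).

Let $r=1$ and $J(D)<\infty$. We argue by strict monotonicity, as in \cite{DDV,Vn,Ag}. Since $T_n^\circ\le T_n$, Property \ref{P2} gives, for every $\eps>0$,
\begin{equation}\label{e:cone}
\bP(T_n^\circ\le D+\eps)\ge e^{-(J(D)+o(1))n}.
\end{equation}
The law of $\tau^\circ$ has density at most $2$ with respect to that of $\tau$, and all vertices are good for $\tau^\circ$. By Lemma \ref{l:compact}, $T_n^\circ$ is uniformly within $o(1)$ of $\cK$, except with superexponentially small probability. Consider the compact set
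\[
\cC:=\{D'\in\cK:D'\le D,\ \|D'-D\|_\infty\ge\eta/2\}.
\]
Each $D'\in\cC$ has a uniform neighbourhood which $T_n^\circ$ enters with probability at most $e^{-\lambda'n}$ for large $n$, for some $\lambda'>J(D)$. If $D'\in\cD$, this follows from Property \ref{P2}. If $D'\notin\cD$, it follows from Proposition \ref{p:traps} and \eqref{e:Q} with $\lambda=J(D)$. Cover $\cC$ by finitely many of these neighbourhoods. For small $\eps$, a function which is close to $\cK$ and at most $D+\eps$ lies either in one of them or within $\eta$ of $D$. Subtracting their probabilities from \eqref{e:cone} proves \eqref{e:light}.

We now add the traps. It is enough to prove (L) at $D\oplus h$ for finitely supported $h$, since a general $h$ is a uniform limit of its restrictions to finite sets. Fix $\eps>0$ and $x\in\supp h$. Take a nearly optimal $f$ in the definition of $\capa(x)$. For the edge weights $|\nabla_ef|$, some vertex has distance at least one from infinity. Multiplying by a constant, we obtain finitely supported weights $w_e$ for which the largest distance from a vertex to infinity is exactly $h(x)$, and
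\[
\sum_ew_e^r\le(\capa(x)+\eps)h(x)^r.
\]
Place a copy of $w$ in $\Lambda_n$ around $\lfloor nx\rfloor$, reflected if necessary to fit the boundary. Ask that $\zeta_e\in[nw_e,(1+\eps)nw_e]$ on these copies, and that $\zeta=0$ elsewhere. This event is independent of $\tau^\circ$. By \eqref{e:window}, its probability is at least
\[
\exp\Big(-(\alpha+o(1))\,n^r\sum_x(\capa(x)+\eps)h(x)^r\Big).
\]
Each copy lies in a cube of bounded size, and a path can go around this cube at cost $O(b)$. Let $h_n(v)$ be the $w$-distance from $v$ to the outside of these cubes. Then, for $v,v'$ at macroscopic distance,
\[
T(v,v')/n=T_n^\circ(v/n,v'/n)+h_n(v)+h_n(v')+O(\eps)+o(1).
\]
The functions $h_n$ hypo-converge to $h$. So, on the intersection with the event in \eqref{e:light}, $T_n$ lies in any prescribed neighbourhood of $D\oplus h$ once $\eps,\eta$ are small and $n$ is large. This proves (L) and completes the proof of Theorem \ref{t:traps}.

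\section{Other Speeds and a Single Tunnel}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:speeds}]
At speed $n$ and for $r>1$, the claim follows from the LDP in the uniform norm \cite[Theorem 1.10]{Vn}. For $r=1$, (L) follows from \eqref{e:light}. The argument of Section \ref{s:upper} gives (U), with $L^1$-balls and without the event involving $Z_n$. Since $J$ is good and vanishes only at $\mu$, the case $\sigma_n\ll n$ follows.

Let $n\ll\sigma_n\ll n^{r+1}$. The lower bound on $\cL$ comes from Lemma \ref{l:examples}(a) and Proposition \ref{p:realize}(b). For the upper bound, suppose first that $r<d-1$. By Propositions \ref{p:layout} and \ref{p:zero}, environments in $R_n$ with $Z_n\le\lambda\sigma_n$ have all their limits in $\cL$, for every $\lambda$. We conclude by Lemma \ref{l:compact} and \eqref{e:Z}. This argument uses only the upper bound on the tail of $\nu$. If $r\ge d-1$, we can therefore apply it with an exponent $r_0\in[1,d-1)$ such that $\sigma_n\ll n^{r_0+1}$.

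Finally, let $\sigma_n\gg n^{r+1}$, which forces $r<d-1$. The upper bound follows from Lemma \ref{l:compact} and \eqref{e:Z}, and the lower bound from \eqref{e:all}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:worm}]
Here $r=\alpha=1$ and $a=0$. Let $f(t)=\mu(\be_1)\min(t,1-t)$, so that $\int_0^1f=\mu(\be_1)/4$. By convexity and reflection symmetry, $\mu(x)\ge\mu(\be_1)|x_1|$. Hence $D_0(x,0)\ge f(x_1)$, with equality on the segment $[0,\be_1]$.

Let $F\ni0,\be_1$, and consider an $(F,\delta)$-layout with support of size at most $n^\theta$. By \eqref{e:duration}, $U$ stays within $C\delta$ of $\Phi(0)$ on the route from $0$ to $\be_1$. For $\delta n\le i\le(1-\delta)n$, this route has a vertex $v$ with first coordinate $i$, and there $\|V(v)\|\ge f(i/n)-C\delta$. Since $\theta<2\le d-1$, the function $V$ has a zero with the same first coordinate. Any two vertices of a $(d-1)$-dimensional box are joined in it by $d-1$ edge-disjoint paths. So the edges in this hyperplane contribute at least $(d-1)(f(i/n)-C\delta)$ to $\sum_e\|\nabla_eV\|$. Summing over $i$ and letting $\delta\to0$ gives $W(D_0)\ge(d-1)\int_0^1f$.

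Conversely, for any $F$, put $V(i\be_1)=\Phi(0)-\Phi(i\be_1/n)$ for $0\le i\le n$, and $V=0$ elsewhere. Then $\|V(i\be_1)\|\le f(i/n)$. Each of these vertices has $d-1$ edges leaving the axis, and each edge along the axis contributes $O(1/n)$. So $\cE(V)\le(d-1)\int_0^1f+o(1)$.

For $x,y\in F$, the distance $D_0(x,y)$ is realized either by a straight segment, or by two segments joined through $[0,\be_1]$. Approximate the straight segments by lattice paths avoiding the interior vertices of the axis, and run through $[0,\be_1]$ along the axis. Let the time follow $\mu$-length on the segments and stay constant on the axis, where $U=\Phi(0)$. Along the segments, $D_0$ between two points equals the elapsed time, and this is attained by the $x$-coordinate of $\Phi$. So these are routes with error $o(1)$, and $W(D_0)\le(d-1)\int_0^1f$.
\end{proof}

\section{Discussion on Properties}\label{s:prop}
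We finish by verifying the three properties under \eqref{e:tail}, which provides an exponential moment.

\begin{proof}[Proof of Property \ref{P1}]
The time constant of $\bZ^d$ is a norm because $\nu(\{0\})<p_c$, and the estimate on self-avoiding paths is Kesten's; see \cite[Theorem 6.1 and Proposition 5.8]{Ke}. If $a=0$, then $\mu(\be_1)>a$ as $\mu$ is a norm. If $a>0$, a path from $0$ to $n\be_1$ of weight at most $(a+\eps)n$ has at most $(1+\eps/a)n$ edges. There are at most $e^{c_\eps n}$ paths of this length, with $c_\eps\to0$ as $\eps\to0$. Each has such a small weight with probability at most $e^{-cn}$. So again $\mu(\be_1)>a$.

Chernoff's bound along monotone paths and a union bound show that $\sup T_n$ is bounded in $L^2$, and that $\sup_{|x-y|\le\eta}T_n(x,y)\le C\eta$ with probability tending to one. It is therefore enough to prove that $T_n(x,y)\to\mu(x-y)$ in probability for fixed interior points. The lower bound follows by comparison with $\bZ^d$. For the upper bound, cut $[x,y]$ into short pieces. By the shape theorem \cite{CD}, the geodesics in $\bZ^d$ between their ends stay in $\Lambda_n$ with probability tending to one.
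\end{proof}

Property \ref{P2} is contained in \cite[Theorem 1.7]{Vn}. Its hypotheses are $\nu(\{0\})<p_c$ and a finite moment of order greater than $d$ for the minimum of $d$ independent weights.

For Property \ref{P3} we average over a random path, a device also used in \cite{CN}.

\begin{proof}[Proof of Property \ref{P3}]
It is enough to prove \eqref{e:bulk} with $C\eps$ in place of $\eps$. Fix a large integer $M\ge1/\eps$. Choose a family of cubes of side $2M$ in $\Lambda_n$ such that any two vertices at distance at most $M$ lie in a common cube, and each cube meets at most $C$ others. For such a cube $B$, let $T_B$ be the passage time inside $B$ for the weights $\tau\wedge b$, and put
\[
Y_B:=\max_{u,u'\in B}\big(T_B(u,u')-\mu(u-u')\big)_+.
\]
Then $Y_B\le2dMb$. By Property \ref{P1}, $\bE Y_B\le\eps M$ if $M$ is large.

Fix $v,w$. Let $u$ be a point of $[0,n]^d$ within $\eps n$ of their midpoint. Along the broken line from $v$ through $u$ to $w$, choose at most $Cn/M$ lattice points, with consecutive ones at distance at most $M$ and boundedly many in each cube. Let $B_i$ be a cube containing the $i$-th consecutive pair. For every $\zeta\ge0$, the passage time from $v$ to $w$ for the weights $(\tau\wedge b)+\zeta$ is at most
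\[
\mu(v-w)+C\eps n+\sum_i\Big(Y_{B_i}+\sum_{e\subset B_i}\zeta_e\Big).
\]
Average over uniform $u$, and let $p_B$ be the mean number of $i$ with $B_i=B$. The set of $u\in[0,n]^d$ for which $[v,u]$ passes within distance $C$ of $B$ has volume at most $C_\eps n^d(1+\dist(v,B))^{1-d}$. Hence
\[
\sum_Bp_B\le Cn/M,\qquad p_B\le C_\eps\big((1+\dist(v,B))^{1-d}+(1+\dist(w,B))^{1-d}\big).
\]
The terms involving $\zeta$ therefore contribute at most $C_\eps(G_\zeta(v)+G_\zeta(w))$.

It remains to bound $\sum_Bp_BY_B$. Let $\ell=n/b^2$. The cubes within distance $\ell$ of $v$ or $w$ contribute at most $C_\eps\ell b=o(n)$. The sum over the other cubes has mean at most $C\eps n$, and for these cubes $\sum p_B^2\le C_\eps n\ell^{1-d}$. Split them into boundedly many families of disjoint cubes, and apply Hoeffding's inequality to each family. The sum exceeds its mean by $\eps n$ with probability at most
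\[
C\exp(-c_\eps n\ell^{d-1}/b^2)=C\exp(-c_\eps n^d/b^{2d}).
\]
A union bound over $v$ and $w$ completes the proof.
\end{proof}

\end{document}
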